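\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cW}{\mathcal W}
\newcommand{\ii}{\mathfrak i}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbl}{d_{\mathrm{BL}}}

\title{A Short Proof of the Long-Time Large Deviation Principle\\ for Mean-Field Granular Media Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

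\begin{document}
\maketitle

\begin{abstract}
\small
Consider $N$ granular-media particles observed up to a time $T_N\to\infty$. Budhiraja and Sullivan showed that the occupation measure of their empirical measure obeys a large deviation principle with speed $NT_N$, the rate being one quarter of the average free-energy dissipation. We give a short proof. The upper bound follows from a single exponential moment estimate, valid for every $N$ and every horizon $T\ge1$. It is obtained from the Feynman--Kac formula by gluing finitely many test fields in the dual formula for the Fisher information. For the lower bound, a constant drift brings the particles exactly to a Gaussian smoothing of the target law, after which they are independent and stationary. No regularized free energy, gradient-flow theory or ergodic theorem is used. The proof also allows weaker hypotheses: confinement replaces uniform convexity, and the initial second moments need only be $o(T_N)$.
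\end{abstract}

{\small
\noindent\textbf{Keywords:} large deviations; occupation measures; mean-field diffusions; granular media; Fisher information; Feynman--Kac formula.

\smallskip
\noindent\textbf{Mathematics Subject Classification (2020):} 60F10 (primary); 60K35, 60J60 (secondary).\par}

\section{Introduction}\label{sec:intro}

The granular media model is a basic example of a system of diffusions with mean-field interaction. Given an external potential $V$ and a pair potential $W$ on $\R^d$, its $N$ particles solve
\begin{equation}\label{eq:sde}
 dX_i^N(t)=-b_{\mu_t^N}(X_i^N(t))\,dt+\sqrt2\,dB_i(t),\qquad X_i^N(0)=x_i^N,\qquad 1\le i\le N.
\end{equation}
Here the $x^N_i\in\R^d$ are deterministic, the $B_i$ are independent standard Brownian motions, and
\[
 b_\mu\doteq\nabla V+\nabla W*\mu,\qquad \mu_t^N\doteq\frac1N\sum_{i=1}^N\delta_{X_i^N(t)}.
\]
The time that the cloud of particles spends near each macroscopic profile is described by
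\[
 \Gamma^{N,T}\doteq\frac1T\int_0^T\delta_{\mu_t^N}\,dt,
\]
a random element of $\cX\doteq\cP(\cP(\R^d))$.

The two one-parameter limits are classical. For fixed $T$ and $N\to\infty$, large deviations of the path $\mu^N$ were obtained by Dawson and G\"artner \cite{DG}; see also \cite{BDF}. For fixed $N$ and $T\to\infty$, one is in the setting of Donsker and Varadhan \cite{DV}. Budhiraja and Sullivan \cite{BS} treated the joint limit. Under a dissipativity condition they proved that, for any $T_N\to\infty$, the sequence $\Gamma^{N,T_N}$ satisfies a large deviation principle (LDP) with speed $NT_N$ and rate function
\begin{equation}\label{eq:rate}
 \cI(\Gamma)\doteq\int\ii(\mu)\,\Gamma(d\mu),\qquad
 \ii(\mu)\doteq\frac14\int_{\R^d}|s_\mu+b_\mu|^2\,d\mu,
\end{equation}
where $s_\mu=\nabla\log(d\mu/dx)$ is the score of $\mu$. For even $W$, the field $s_\mu+b_\mu$ is the Wasserstein gradient of the free energy, and $4\ii$ is its dissipation. The purpose of this paper is to prove their theorem by a short argument.

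The upper bound in \cite{BS} starts from a stochastic control representation. The limiting cost is identified by applying It\^o's formula to a mollified free energy and removing several error terms in a double limit. The lower bound there relies on weighted Sobolev approximation and geometric ergodicity, and compactness of the level sets is deduced from geodesic convexity. Independently, Dupuis and Rousset \cite{DR} proved a joint LDP for general, possibly nonreversible, McKean--Vlasov systems on the torus, also by the weak convergence method. Their rate function is the value of a control problem, and they leave its comparison with \eqref{eq:rate} open. Analogous limits have been studied for exclusion processes \cite{BGL1} and for small-noise diffusions \cite{BGL2,BZ}.

We now outline the argument. Expanding the square in \eqref{eq:rate} gives $\ii=D+Q$. The term $D$ is a quarter of the Fisher information and is infinite on empirical measures. The term $Q$ contains all the dependence on $V$ and $W$ and is finite on them. By duality, $D$ is a supremum of countably many bounded linear functionals. Let $D_k$ be the maximum of the first $k$ of these, and let $\cI_k(\Gamma)=\int(D_k+Q)\,d\Gamma$. We show that
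\begin{equation}\label{eq:intro}
 \E\exp\{NT_N\,\cI_k(\Gamma^{N,T_N})\}\le e^{o(NT_N)}.
\end{equation}
The functionals $\cI_k$ have compact level sets and increase to $\cI$. Hence \eqref{eq:intro} gives the upper bound for all closed sets at once, with no separate tightness argument. To prove \eqref{eq:intro} we pass to Brownian motion by Girsanov's formula, which cancels $Q$ exactly. What remains is the bound $\Delta+ND_k\le C_k\sqrt N$ for a Schr\"odinger operator on $\R^{Nd}$ with a bounded potential. This takes one integration by parts against an explicit vector field (Lemma~\ref{lem:glue}).

For the lower bound we keep the scheme of \cite{BS}: reduce to finitely many target laws by sampling from $\Gamma$, and hold independent particles at each target by using its score as the drift. The change is that we take the targets to be Gaussian convolutions. Convolution supplies all the regularity needed. It also makes the target exactly reachable in a fixed time, so that no convergence to equilibrium has to be proved.

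Several of the ideas have well-known antecedents. The reduction of a reversible diffusion to a Schr\"odinger operator is the ground-state transformation. Bounding exponential moments by a Dirichlet-form eigenvalue is standard; see \cite{DV,KOV,Wu}. Lemma~\ref{lem:glue} is a vector-field variant of IMS localization \cite[Section~3.1]{CFKS}. It takes the place of the results on mean Fisher information of Kiessling \cite{Kie} and Hauray and Mischler \cite{HM} (see also \cite{Rou}), which were applied to interacting diffusions in \cite{DGPS}. A single test field of product form is used for a related purpose in \cite{BB}. None of these results is assumed below. We rely only on textbook material, chiefly the Girsanov and Feynman--Kac formulas, Prokhorov's theorem and the law of large numbers.

\subsection{Notation}
For a Polish space $S$, the set $\cP(S)$ of Borel probability measures carries the weak topology. It is metrized by $\dbl(\mu,\nu)\doteq\sup_f|\int f\,d\mu-\int f\,d\nu|$, where $f$ ranges over $1$-Lipschitz functions bounded by $1$. For $\mu\in\cP(\R^d)$, let $\|\cdot\|_\mu$ be the $L^2(\mu)$ norm, and put
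\[
 m(\mu)\doteq\Big(\int|x|^2\,\mu(dx)\Big)^{1/2},\qquad \cP_2\doteq\{m<\infty\},\qquad K_R\doteq\{m\le R\}.
\]
The $1$-Wasserstein distance is denoted by $\cW_1$, so that $\dbl\le\cW_1$. Each $K_R$ is weakly compact, and on $K_R$ weak convergence is the same as $\cW_1$ convergence \cite[Theorem~6.9]{Vil}. For $x\in(\R^d)^N=\R^{Nd}$ we write $\mu_x\doteq N^{-1}\sum_i\delta_{x_i}$; thus $|x|^2=Nm(\mu_x)^2$. In any dimension, $p_t$ is the centered Gaussian density with covariance $2t\,\mathrm{Id}$. We write $\bP_x$ for the law of $x+\sqrt2B$, with expectation $\bE_x$ and coordinate process $\omega$. Constants $C$ and $C_k$ may change from line to line but never depend on $N$, $T$ or the initial configuration $x^N=(x_1^N,\dots,x_N^N)$.

\section{Setting and Main Result}\label{sec:setting}

Fix a positive sequence $T_N\to\infty$. The first two assumptions below hold throughout the paper.

\begin{assumption}\label{ass:lip}
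$V$ and $W$ are of class $C^1$, with globally Lipschitz gradients.
\end{assumption}

The drift in \eqref{eq:sde} is then globally Lipschitz on $\R^{Nd}$. With $L\doteq\operatorname{Lip}(\nabla V)+\operatorname{Lip}(\nabla W)$ we have, for $\mu,\nu\in\cP_2$ and $x,y\in\R^d$,
\begin{equation}\label{eq:lip}
 |b_\mu(x)-b_\nu(y)|\le L\big(|x-y|+\cW_1(\mu,\nu)\big),\qquad \|b_\mu\|_\mu\le C(1+m(\mu)).
\end{equation}

\begin{assumption}\label{ass:init}
$m(\mu_0^N)^2/T_N\to0$ as $N\to\infty$.
\end{assumption}

The third assumption is not needed for the lower bound.

\begin{assumption}\label{ass:conf}
$V$ and $W$ are of class $C^2$, $W$ is even, and there are $\kappa>0$ and $c\ge0$ with
\begin{equation}\label{eq:conf}
 \int x\cdot b_\mu(x)\,\mu(dx)\ge\kappa\,m(\mu)^2-c\,m(\mu),\qquad\mu\in\cP_2.
\end{equation}
\end{assumption}

\begin{remark}\label{rem:compare}
These hypotheses follow from those of \cite{BS}. Assumption~\ref{ass:lip} is the same there. The measures $\mu^N_0$ are assumed there to have bounded second moments for the upper bound, and bounded moments of some order $2+\alpha>2$ for the lower bound. Either condition implies Assumption~\ref{ass:init}. Finally, the dissipativity assumption of \cite{BS} asks that $V,W\in C^2$, that $W$ be even, and that for some $\lambda>\lambda'\ge0$ and all $x,y,z,z'\in\R^d$,
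\[
 (x-y)\cdot\big(\nabla V(x)-\nabla V(y)+\nabla W(x-z)-\nabla W(y-z')\big)\ge\lambda|x-y|^2-\lambda'|z-z'|^2 .
\]
Put $y=z'=0$, note that $\nabla W(0)=0$, and integrate against $\mu(dx)\mu(dz)$. This gives \eqref{eq:conf} with $\kappa=\lambda-\lambda'$ and $c=|\nabla V(0)|$.
\end{remark}

\subsection{Main Result}

We say that $\mu\in\cP(\R^d)$ has \emph{score} $s_\mu\in L^2(\mu;\R^d)$ if
\begin{equation}\label{eq:score}
 \int\nabla\cdot\varphi\,d\mu=-\int\varphi\cdot s_\mu\,d\mu,\qquad\varphi\in C_c^\infty(\R^d;\R^d).
\end{equation}
Such a $\mu$ has a density, since its mollifications are bounded in $W^{1,1}$ and hence precompact in $L^1_{\rm loc}$. Thus $s_\mu$ is the weak logarithmic gradient used in \cite{BS}. If $\mu\in\cP_2$, then \eqref{eq:score} extends to all $C^1$ fields with bounded derivative: multiply by a cutoff $\chi(\cdot/R)$ and let $R\to\infty$.

Define $\ii(\mu)$ by \eqref{eq:rate} if $\mu\in\cP_2$ has a score, and put $\ii(\mu)=\infty$ otherwise. We recall the usual dual formula.

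\begin{lemma}\label{lem:dual}
Let $\mu\in\cP(\R^d)$ and $g\in L^2(\mu;\R^d)$. Then
\[
 \sup_{\varphi\in C_c^\infty(\R^d;\R^d)}\int\big(\nabla\cdot\varphi-g\cdot\varphi-|\varphi|^2\big)\,d\mu
\]
equals $\frac14\|s_\mu+g\|_\mu^2$ if $\mu$ has a score, and is infinite otherwise.
\end{lemma}

\begin{proof}
If there is a score, the integral equals $\frac14\|s_\mu+g\|_\mu^2-\|\varphi+\frac12(s_\mu+g)\|_\mu^2$, and test fields are dense in $L^2(\mu;\R^d)$. Conversely, if the supremum is $S<\infty$, then optimizing over multiples of $\varphi$ gives $|\int(\nabla\cdot\varphi-g\cdot\varphi)\,d\mu|\le2\sqrt S\,\|\varphi\|_\mu$. The Riesz representation theorem now provides a score.
\end{proof}

Taking $g=b_\mu$ and using \eqref{eq:lip}, we see that $\ii$ is lower semicontinuous on each $K_R$. So $\ii$ is Borel, and \eqref{eq:rate} defines $\cI:\cX\to[0,\infty]$. For Borel $F:\cX\to(-\infty,\infty]$ bounded from below, set
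\[
 \Lambda_N(F)\doteq-\frac1{NT_N}\log\E\exp\{-NT_NF(\Gamma^{N,T_N})\}.
\]
By Remark~\ref{rem:compare}, the following statement contains the main theorem of \cite{BS}.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:lip} and~\ref{ass:init} hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item For all $F\in C_b(\cX)$ and all open $O\subset\cX$,
\[
 \limsup_{N\to\infty}\Lambda_N(F)\le\inf_{\cX}(F+\cI),\qquad
 \liminf_{N\to\infty}\frac{\log\PP(\Gamma^{N,T_N}\in O)}{NT_N}\ge-\inf_O\cI .
\]
\item If Assumption~\ref{ass:conf} holds as well, then $\{\cI\le M\}$ is compact for each $M<\infty$, and for all $F\in C_b(\cX)$ and all closed $E\subset\cX$,
\[
 \liminf_{N\to\infty}\Lambda_N(F)\ge\inf_{\cX}(F+\cI),\qquad
 \limsup_{N\to\infty}\frac{\log\PP(\Gamma^{N,T_N}\in E)}{NT_N}\le-\inf_E\cI .
\]
\end{enumerate}
Under the three assumptions, $\Gamma^{N,T_N}$ therefore satisfies the LDP on $\cX$ with speed $NT_N$ and rate function $\cI$.
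\end{theorem}

\begin{remark}
Dissipativity forces $V$ to be uniformly convex, while \eqref{eq:conf} does not. For example, \eqref{eq:conf} holds whenever $\nabla V(x)-\kappa x$ and $\nabla W$ are bounded. The theorem thus covers multi-well potentials and strong nonconvex interactions. In all cases, $\cI(\Gamma)=0$ exactly when $\Gamma$ is carried by the equilibria $\{\mu\in\cP_2:s_\mu=-b_\mu\}$.
\end{remark}

Section~\ref{sec:change} records two consequences of Girsanov's theorem. The upper and lower bounds are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}. Section~\ref{sec:compact}, which is purely deterministic, deals with the level sets.

\section{Change of Measure}\label{sec:change}

The first lemma is the ground-state transformation. It is used in both bounds.

\begin{lemma}\label{lem:ground}
Let $H\in C^2(\R^n)$ have a gradient of at most linear growth, and put $q_H\doteq\frac14|\nabla H|^2-\frac12\Delta H$. The equation $dX=-\nabla H(X)\,dt+\sqrt2\,dB$, $X(0)=x$, has a unique global solution. Its law on $C([0,T];\R^n)$ has density
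\begin{equation}\label{eq:ground}
 \exp\Big\{\tfrac12H(\omega_0)-\tfrac12H(\omega_T)-\int_0^Tq_H(\omega_t)\,dt\Big\}
\end{equation}
with respect to $\bP_x$. The measure $e^{-H(x)}dx$ is invariant for this diffusion.
\end{lemma}

\begin{proof}
The drift is locally Lipschitz with linear growth, which gives existence and uniqueness. By Girsanov's theorem for drifts of linear growth \cite[Corollary~3.5.16 and Proposition~5.3.6]{KS}, the density is
\[
 \exp\Big\{-\frac12\int_0^T\nabla H(\omega_t)\cdot d\omega_t-\frac14\int_0^T|\nabla H(\omega_t)|^2dt\Big\}.
\]
It\^o's formula $dH(\omega_t)=\nabla H(\omega_t)\cdot d\omega_t+\Delta H(\omega_t)\,dt$ turns this into \eqref{eq:ground}. The product of \eqref{eq:ground} and $e^{-H(\omega_0)}$ is unchanged by time reversal, and so is the measure $\int\bP_x\,dx$. Hence the diffusion started from $e^{-H(x)}dx$ has the same marginal at times $0$ and $T$.
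\end{proof}

The second lemma is the elementary half of the Bou\'e--Dupuis formula \cite{BD}.

\begin{lemma}\label{lem:control}
Let $B=(B_1,\dots,B_N)$ be a Brownian motion for some filtration, and let $u=(u_1,\dots,u_N)$ be progressively measurable with $\E\int_0^{T_N}|u|^2dt<\infty$. Suppose that
\[
 d\bar X_i=\big(u_i-b_{\bar\mu_t}(\bar X_i)\big)\,dt+\sqrt2\,dB_i,\qquad\bar X(0)=x^N,\qquad\bar\mu_t\doteq\mu_{\bar X(t)},
\]
and let $\bar\Gamma^N\doteq T_N^{-1}\int_0^{T_N}\delta_{\bar\mu_t}dt$. Then for $F\in C_b(\cX)$,
\[
 \Lambda_N(F)\le\E F(\bar\Gamma^N)+\frac1{4NT_N}\,\E\int_0^{T_N}|u(t)|^2\,dt .
\]
\end{lemma}

\begin{proof}
By Gronwall's lemma, the solution of \eqref{eq:sde} is a continuous function of the driving path. So there is a bounded continuous $\Phi$ with $NT_NF(\Gamma^{N,T_N})=\Phi(B)$ and $NT_NF(\bar\Gamma^N)=\Phi(B+\int_0^\cdot v\,dt)$, where $v=u/\sqrt2$. If $v$ is bounded, Girsanov's theorem and Jensen's inequality give
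\begin{align*}
 \log\E e^{-\Phi(B)}
 &=\log\E\exp\Big\{-\Phi\Big(B+\int_0^\cdot v\,dt\Big)-\int_0^{T_N}v\cdot dB-\frac12\int_0^{T_N}|v|^2dt\Big\}\\
 &\ge-\E\Big[\Phi\Big(B+\int_0^\cdot v\,dt\Big)+\frac12\int_0^{T_N}|v|^2dt\Big].
\end{align*}
In general, apply this inequality to $v\mathbf 1_{\{|v|\le R\}}$ and use dominated convergence as $R\to\infty$.
\end{proof}

\section{Upper Bound}\label{sec:upper}

Assumption~\ref{ass:conf} holds in this section. Choose a sequence $\varphi_1=0,\varphi_2,\varphi_3,\dots$ that is dense in $C_c^\infty(\R^d;\R^d)$ for the norm $\|\varphi\|_\infty+\|\nabla\varphi\|_\infty$, and define
\[
 h_j\doteq\nabla\cdot\varphi_j-|\varphi_j|^2,\qquad D_k(\mu)\doteq\max_{j\le k}\int h_j\,d\mu .
\]
Each $D_k$ is nonnegative, bounded and continuous on $\cP(\R^d)$. By Lemma~\ref{lem:dual} with $g=0$, $D_k(\mu)$ increases to $\frac14\|s_\mu\|_\mu^2$, or to $\infty$ if $\mu$ has no score. Next let
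\[
 Q(\mu)\doteq\int\Big(\frac14|b_\mu|^2-\frac12\nabla\cdot b_\mu\Big)d\mu\quad\text{for }\mu\in\cP_2,\qquad Q(\mu)\doteq\infty\quad\text{otherwise}.
\]
If $\mu\in\cP_2$ has a score, then \eqref{eq:score} with $\varphi=b_\mu$ gives $\ii(\mu)=\frac14\|s_\mu\|_\mu^2+Q(\mu)$. Therefore
\begin{equation}\label{eq:monotone}
 D_k+Q\uparrow\ii\quad\text{everywhere on }\cP(\R^d).
\end{equation}
We check in Section~\ref{sec:compact} that $Q$ is lower semicontinuous and bounded below, so that we may define
\[
 \cI_k(\Gamma)\doteq\int(D_k+Q)\,d\Gamma,\qquad\Gamma\in\cX .
\]

\subsection{An exponential moment estimate}

The upper bound rests on the following proposition.

\begin{proposition}\label{prop:key}
For each $k$ there is $C_k<\infty$ such that, for all $N\ge1$, $T\ge1$ and $x^N\in\R^{Nd}$,
\[
 \frac1{NT}\log\E\exp\{NT\,\cI_k(\Gamma^{N,T})\}\le C_k\Big(\frac1{\sqrt N}+\frac{1+m(\mu_0^N)^2}{T}\Big).
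\]
\end{proposition}

Its proof uses two lemmas. The point of the first is that the maximum defining $D_k$ stands inside the integral, so the best test field depends on the configuration. We let the field follow the configuration smoothly, at a cost of order $\sqrt N$.

\begin{lemma}\label{lem:glue}
For each $k$ there is $C_k<\infty$ such that, for all $N$ and all $f\in C_c^\infty(\R^{Nd})$,
\[
 \int ND_k(\mu_x)f(x)^2\,dx\le\int|\nabla f|^2\,dx+C_k\sqrt N\int f^2\,dx .
\]
\end{lemma}

\begin{proof}
Put $U(x)\doteq ND_k(\mu_x)$. For any smooth vector field $A$ on $\R^{Nd}$, integration by parts gives
\[
 \int(\nabla\cdot A-|A|^2)f^2=\int|\nabla f|^2-\int|\nabla f+fA|^2\le\int|\nabla f|^2 .
\]
It therefore suffices to find $A$ with $\nabla\cdot A-|A|^2\ge U-C_k\sqrt N$. For $j\le k$ let
\[
 A_j(x)\doteq(\varphi_j(x_1),\dots,\varphi_j(x_N)),\qquad
 U_j(x)\doteq(\nabla\cdot A_j-|A_j|^2)(x)=\sum_{i=1}^Nh_j(x_i).
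\]
Then $U=\max_{j\le k}U_j$. Both $|A_j|$ and $|\nabla U_j|$ are at most $a\sqrt N$, where $a\doteq\max_{j\le k}(\|\varphi_j\|_\infty\vee\|\nabla h_j\|_\infty)$. Define
\[
 w_j\doteq\frac{e^{U_j/\sqrt N}}{\sum_{l\le k}e^{U_l/\sqrt N}},\qquad A\doteq\sum_{j\le k}w_jA_j .
\]
We have $\nabla w_j=N^{-1/2}w_j(\nabla U_j-\sum_lw_l\nabla U_l)$, so $|\nabla w_j|\le2aw_j$. By convexity, $|A|^2\le\sum_jw_j|A_j|^2$. Hence
\[
 \nabla\cdot A-|A|^2\ge\sum_jw_jU_j+\sum_j\nabla w_j\cdot A_j\ge\sum_jw_jU_j-2a^2\sqrt N .
\]
Finally, $w_j\le e^{-(U-U_j)/\sqrt N}$ and $te^{-t}\le1$, so
\[
 U-\sum_jw_jU_j=\sum_jw_j(U-U_j)\le k\sqrt N .
\]
The lemma follows with $C_k=2a^2+k$.
\end{proof}

The second lemma is the standard passage from an inequality of this kind to a bound for Brownian motion started at a point. Here $\|\cdot\|_2$ is the norm of $L^2(\R^n,dx)$.

\begin{lemma}\label{lem:fk}
Let $U\in C_b(\R^n)$ and $\theta\ge0$ satisfy $\int Uf^2\le\int|\nabla f|^2+\theta\int f^2$ for all $f\in C_c^\infty(\R^n)$. Then for $T\ge1$, $x\in\R^n$ and nonnegative $g\in L^2(\R^n)$,
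\[
 S_Tg(x)\doteq\bE_x\Big[g(\omega_T)\exp\int_0^TU(\omega_t)\,dt\Big]\le e^{\|U\|_\infty+\theta T}\|g\|_2 .
\]
\end{lemma}

\begin{proof}
The Feynman--Kac formula \cite[Section~6]{Sim} states that $S_t=e^{t(\Delta+U)}$ on $L^2(\R^n)$. Since $C_c^\infty$ is dense in $H^1$, the hypothesis says that the self-adjoint operator $\Delta+U$ is at most $\theta$. Thus $\|S_tg\|_2\le e^{\theta t}\|g\|_2$. By the Markov property at time $1$ and the Cauchy--Schwarz inequality,
\[
 S_Tg(x)\le e^{\|U\|_\infty}\int p_1(y-x)\,S_{T-1}g(y)\,dy\le e^{\|U\|_\infty}\|p_1\|_2\,e^{\theta(T-1)}\|g\|_2 .
\]
It remains to note that $\|p_1\|_2=(8\pi)^{-n/4}\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let
\[
 H(x)\doteq\sum_{i}V(x_i)+\frac1{2N}\sum_{i,j}W(x_i-x_j),\qquad x\in\R^{Nd}.
\]
As $W$ is even, $\nabla_{x_i}H(x)=b_{\mu_x}(x_i)$, so \eqref{eq:sde} is the diffusion of Lemma~\ref{lem:ground}. Moreover $\Delta H(x)=N\int\nabla\cdot b_{\mu_x}\,d\mu_x-\Delta W(0)$, and therefore
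\[
 q_H(x)=NQ(\mu_x)+\tfrac12\Delta W(0).
\]
Now $NT\,\cI_k(\Gamma^{N,T})=\int_0^TN(D_k+Q)(\mu^N_t)\,dt$. When we insert the density \eqref{eq:ground}, the terms containing $Q$ cancel. With $U(x)=ND_k(\mu_x)$ we obtain
\begin{equation}\label{eq:cancel}
 \E e^{NT\cI_k(\Gamma^{N,T})}=e^{\frac12H(x^N)-\frac T2\Delta W(0)}\;\bE_{x^N}\Big[e^{-\frac12H(\omega_T)}\exp\int_0^TU(\omega_t)\,dt\Big].
\end{equation}

Applied to $\mu_x$, the bounds \eqref{eq:lip} and \eqref{eq:conf} read $|\nabla H(x)|\le C(\sqrt N+|x|)$ and $x\cdot\nabla H(x)\ge\kappa|x|^2-c\sqrt N|x|$. Since $|H(0)|\le CN$ and $H(x)=H(0)+\int_0^1x\cdot\nabla H(rx)\,dr$, it follows that
\[
 \tfrac\kappa4|x|^2-CN\le H(x)\le C(N+|x|^2).
\]
In particular $\|e^{-H/2}\|_2\le e^{CN}$ and $H(x^N)\le CN(1+m(\mu_0^N)^2)$. Also $\|U\|_\infty\le C_kN$, and by Lemma~\ref{lem:glue} we may use Lemma~\ref{lem:fk} with $\theta=C_k\sqrt N$. The logarithm of \eqref{eq:cancel} is thus at most
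\[
 CN\big(1+m(\mu_0^N)^2\big)+CT+C_kN+C_k\sqrt N\,T .
\]
Dividing by $NT$ finishes the proof.
\end{proof}

\subsection{Completion of the upper bound}

Let $F:\cX\to(-\infty,\infty]$ be lower semicontinuous and bounded below, and let $M<\inf_\cX(F+\cI)$ be a real number. Proposition~\ref{prop:compact} below provides $k$ with $F+\cI_k>M$ on $\cX$. Hence
\[
 \E\exp\{-NT_NF(\Gamma^{N,T_N})\}\le e^{-NT_NM}\,\E\exp\{NT_N\,\cI_k(\Gamma^{N,T_N})\}.
\]
By Proposition~\ref{prop:key} and Assumption~\ref{ass:init}, $\liminf_N\Lambda_N(F)\ge M$. As $M$ was arbitrary, $\liminf_N\Lambda_N(F)\ge\inf_\cX(F+\cI)$. Taking $F\in C_b(\cX)$ gives the first inequality in Theorem~\ref{thm:main}(b). Taking $F=0$ on $E$ and $F=\infty$ off $E$ gives the second. \qed

\section{Lower Bound}\label{sec:lower}

Only Assumptions~\ref{ass:lip} and~\ref{ass:init} are used in this section. In particular, $W$ need not be even.

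\subsection{Reduction to finitely many Gaussian convolutions}

For $\eps>0$, write $\mu^\eps$ for the measure with the smooth positive density $\rho^\eps\doteq p_\eps*\mu$. The next lemma combines two familiar properties of its score: linear growth (cf.\ \cite{PW}) and Blachman's identity \cite{Bla}.

\begin{lemma}\label{lem:smooth}
If $\ii(\mu)<\infty$, then $\nabla\log\rho^\eps$ has at most linear growth, and
\[
 \sqrt{\ii(\mu^\eps)}\le\sqrt{\ii(\mu)}+L\sqrt{2d\eps}.
\]
\end{lemma}

\begin{proof}
Let $Y\sim\mu$ and $G\sim p_\eps$ be independent, so that $Z\doteq Y+G\sim\mu^\eps$. For fixed $z$, the variable $p_\eps(z-Y)$ is a decreasing function of $|z-Y|$, so the two have nonpositive covariance. Hence
\[
 |\nabla\rho^\eps(z)|\le\frac1{2\eps}\E\big[|z-Y|\,p_\eps(z-Y)\big]\le\frac{|z|+m(\mu)}{2\eps}\,\rho^\eps(z).
\]
This proves linear growth, and shows that $\mu^\eps\in\cP_2$ has score $\nabla\log\rho^\eps$.

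Applying \eqref{eq:score} to the fields $y\mapsto p_\eps(z-y)e$, $e\in\R^d$, gives $\nabla\rho^\eps(z)=\E[p_\eps(z-Y)s_\mu(Y)]$. In other words, $s_{\mu^\eps}(Z)=\E[s_\mu(Y)\mid Z]$. Conditional expectation is a contraction of $L^2(\PP)$, so by \eqref{eq:lip},
\[
 2\sqrt{\ii(\mu^\eps)}\le\|s_\mu(Y)+b_{\mu^\eps}(Z)\|_{L^2(\PP)}
 \le2\sqrt{\ii(\mu)}+L\big(\|G\|_{L^2(\PP)}+\cW_1(\mu^\eps,\mu)\big).
\]
Finally, $\cW_1(\mu^\eps,\mu)\le\|G\|_{L^2(\PP)}=\sqrt{2d\eps}$.
\end{proof}

Let $\cX_0$ be the set of all measures of the form
\begin{equation}\label{eq:target}
 \Gamma=\frac1J\sum_{\ell=1}^J\delta_{\nu_\ell},\qquad\nu_\ell=\mu_\ell^\eps,\qquad J\ge1,\quad\eps>0,\quad\ii(\mu_\ell)<\infty .
\end{equation}

\begin{lemma}\label{lem:reduce}
For $F\in C_b(\cX)$ we have $\inf_{\cX_0}(F+\cI)=\inf_\cX(F+\cI)$.
\end{lemma}

\begin{proof}
Let $\cI(\Gamma)<\infty$. As in \cite{BS}, sample $\mu_1,\mu_2,\dots$ independently from $\Gamma$ and put $\Gamma_J=J^{-1}\sum_{\ell\le J}\delta_{\mu_\ell}$. Almost surely all $\ii(\mu_\ell)$ are finite and, by the law of large numbers, $\Gamma_J\to\Gamma$ and $\cI(\Gamma_J)\to\cI(\Gamma)$. Fix such a sample. As $\eps\downarrow0$, the measures $\Gamma_{J,\eps}=J^{-1}\sum_{\ell\le J}\delta_{\mu_\ell^\eps}\in\cX_0$ converge to $\Gamma_J$, and $\limsup_\eps\cI(\Gamma_{J,\eps})\le\cI(\Gamma_J)$ by Lemma~\ref{lem:smooth}. So $\inf_{\cX_0}(F+\cI)\le(F+\cI)(\Gamma_J)$, and the right side tends to $(F+\cI)(\Gamma)$.
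\end{proof}

\subsection{Construction of the controls}

Fix $\Gamma$ as in \eqref{eq:target}; from here to the end of the section, constants may depend on $\eps$ and $\mu_1,\dots,\mu_J$. Take $N$ so large that $T_N>J\eps$, and put $t_\ell\doteq\ell T_N/J$. Let $Y_{i\ell}\sim\mu_\ell$, for $i\le N$ and $\ell\le J$, be independent of each other and of $B$. We include these variables in the time-zero $\sigma$-field. Define $\bar X_i$ by $\bar X_i(0)=x_i^N$ and $d\bar X_i=\beta_i\,dt+\sqrt2\,dB_i$, where
\[
 \beta_i(t)\doteq
 \begin{cases}
  \eps^{-1}\big(Y_{i\ell}-\bar X_i(t_{\ell-1})\big),& t\in[t_{\ell-1},t_{\ell-1}+\eps)\quad\text{(transition interval)},\\[1mm]
  s_{\nu_\ell}(\bar X_i(t)),& t\in[t_{\ell-1}+\eps,t_\ell)\quad\text{(hold interval)}.
 \end{cases}
\]
The scores $s_{\nu_\ell}$ are smooth with linear growth, so these processes are well defined. They form the controlled system of Lemma~\ref{lem:control} for
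\[
 u_i(t)\doteq\beta_i(t)+b_{\bar\mu_t}(\bar X_i(t)).
\]
At the end of the $\ell$th transition interval,
\[
 \bar X_i(t_{\ell-1}+\eps)=Y_{i\ell}+\sqrt2\,\big(B_i(t_{\ell-1}+\eps)-B_i(t_{\ell-1})\big),
\]
which has exactly the law $\nu_\ell$. By Lemma~\ref{lem:ground} with $H=-\log(p_\eps*\mu_\ell)$, this law is preserved during the hold interval. Consequently,
\begin{equation}\label{eq:iid}
 \bar X_1(t),\dots,\bar X_N(t)\ \text{are i.i.d.\ with law }\nu_\ell\quad\text{for each }t\in[t_{\ell-1}+\eps,t_\ell].
\end{equation}

\subsection{The occupation measure and the control cost}

\begin{proposition}\label{prop:cost}
For these controls, $\bar\Gamma^N\to\Gamma$ in probability, and
\[
 \limsup_{N\to\infty}\frac1{4NT_N}\,\E\int_0^{T_N}|u(t)|^2\,dt\le\cI(\Gamma).
\]
\end{proposition}

\begin{proof}
Let $\hat\nu_\ell^N$ be the empirical measure of the first $N$ terms of an i.i.d.\ sequence with law $\nu_\ell$, and put $r_N^2\doteq\max_\ell\E\,\cW_1(\hat\nu_\ell^N,\nu_\ell)^2$. By the law of large numbers, $\hat\nu^N_\ell\to\nu_\ell$ weakly a.s., and $m(\hat\nu_\ell^N)^2\to m(\nu_\ell)^2$ a.s.\ and in $L^1$. So $\cW_1(\hat\nu_\ell^N,\nu_\ell)^2\to0$ a.s. This sequence is bounded by $2m(\hat\nu_\ell^N)^2+2m(\nu_\ell)^2$ and is therefore uniformly integrable. Hence $r_N\to0$.

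We compare $\bar\mu_t$ with $\nu_\ell$ on $[t_{\ell-1},t_\ell)$. By \eqref{eq:iid},
\[
 \E\,\dbl(\bar\Gamma^N,\Gamma)\le\frac1{T_N}\sum_{\ell=1}^J\int_{t_{\ell-1}}^{t_\ell}\E\,\dbl(\bar\mu_t,\nu_\ell)\,dt\le\frac{2J\eps}{T_N}+r_N\longrightarrow0 .
\]

On the $\ell$th hold interval, \eqref{eq:lip} gives $|u_i|\le|(s_{\nu_\ell}+b_{\nu_\ell})(\bar X_i)|+L\,\cW_1(\bar\mu_t,\nu_\ell)$. By \eqref{eq:iid} and Minkowski's inequality,
\[
 N^{-1}\E|u(t)|^2\le\big(2\sqrt{\ii(\nu_\ell)}+Lr_N\big)^2 .
\]
On the $\ell$th transition interval, $\bar X_i(t)$ is a convex combination of $\bar X_i(t_{\ell-1})$ and $Y_{i\ell}$, plus $\sqrt2(B_i(t)-B_i(t_{\ell-1}))$. Here $\bar X_i(t_{\ell-1})$ equals $x_i^N$ if $\ell=1$, and has law $\nu_{\ell-1}$ otherwise. So the definition of $\beta_i$ and the growth bound in \eqref{eq:lip} give $N^{-1}\E|u(t)|^2\le C(1+m(\mu_0^N)^2)$ there. Altogether,
\[
 \frac1{4NT_N}\,\E\int_0^{T_N}|u(t)|^2dt\le\frac1J\sum_{\ell=1}^J\Big(\sqrt{\ii(\nu_\ell)}+\frac{Lr_N}2\Big)^2+CJ\eps\,\frac{1+m(\mu_0^N)^2}{T_N}.
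\]
The right side is finite, and it tends to $\cI(\Gamma)$ by Assumption~\ref{ass:init}.
\end{proof}

\subsection{Completion of the lower bound}

Let $F\in C_b(\cX)$. Lemma~\ref{lem:control} and Proposition~\ref{prop:cost} give $\limsup_N\Lambda_N(F)\le F(\Gamma)+\cI(\Gamma)$ for every $\Gamma\in\cX_0$. By Lemma~\ref{lem:reduce}, this proves the first inequality in Theorem~\ref{thm:main}(a).

For the second, let $\Gamma\in O$ with $\cI(\Gamma)<M<\infty$. Choose a continuous $F:\cX\to[0,M]$ with $F(\Gamma)=0$ and $F=M$ off $O$. The first inequality yields
\[
 \PP(\Gamma^{N,T_N}\in O)\ge e^{-NT_N\Lambda_N(F)}-e^{-NT_NM}\ge e^{-NT_N(\cI(\Gamma)+o(1))}
\]
as $N\to\infty$. Optimizing over $\Gamma\in O$ completes the proof. \qed

\section{Compactness of the level sets}\label{sec:compact}

Assumption~\ref{ass:conf} holds in this section. From Section~\ref{sec:upper} we use only the definitions of $D_k$, $Q$ and $\cI_k$, together with \eqref{eq:monotone}.

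\begin{lemma}\label{lem:Q}
The function $Q$ is bounded below, and its level sets are compact in $\cP(\R^d)$.
\end{lemma}

\begin{proof}
For $\mu\in\cP_2$ we have
\[
 \int\nabla\cdot b_\mu\,d\mu=\iint\big(\Delta V(x)+\Delta W(x-y)\big)\,\mu(dx)\mu(dy).
\]
This is a bounded and weakly continuous function of $\mu$, since the integrand is bounded and continuous. In particular $Q$ is bounded below. By \eqref{eq:conf} and the Cauchy--Schwarz inequality, $\|b_\mu\|_\mu\ge\kappa\,m(\mu)-c$. So each level set of $Q$ lies in one of the compact sets $K_R$.

If $\mu_n\to\mu$ in $K_R$, then $b_{\mu_n}\to b_\mu$ uniformly by \eqref{eq:lip}. Since $|b_\mu|^2$ is continuous and nonnegative,
\[
 \liminf_n\|b_{\mu_n}\|_{\mu_n}=\liminf_n\|b_\mu\|_{\mu_n}\ge\|b_\mu\|_\mu .
\]
Hence the level sets of $Q$ are closed.
\end{proof}

\begin{proposition}\label{prop:compact}
The functional $\cI$ has compact level sets. If $F:\cX\to(-\infty,\infty]$ is lower semicontinuous and bounded below, and $M<\inf_\cX(F+\cI)$, then there is $k$ such that $F+\cI_k>M$ on $\cX$.
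\end{proposition}

\begin{proof}
Since $D_k$ is bounded and continuous, Lemma~\ref{lem:Q} shows that $D_k+Q$ is bounded below and has compact level sets. The level sets of $\cI_k$ are therefore tight, by Markov's inequality, and closed, by the portmanteau theorem. By Prokhorov's theorem they are compact.

By \eqref{eq:monotone} and monotone convergence, $\cI_k\uparrow\cI$. Thus every level set of $\cI$ is the intersection of the corresponding level sets of the $\cI_k$, and is compact. For $F$ and $M$ as in the statement, the sets $\{F+\cI_k\le M\}$ are compact and decrease to $\{F+\cI\le M\}=\emptyset$. One of them must be empty.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
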